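# A short proof of the Balogh–Merzi theorem by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh and Merzi found the equilibrium measure of the planar potential $\frac dT\big(|z|^{2n/d}-2\operatorname{Re}(tz)\big)$ for $d<2n$. We give a short proof based on the convexity of this potential. One application of the minimum principle shows both that the proposed conformal map is univalent and that the variational inequality holds. The same argument covers the pre-critical, critical and post-critical regimes.

## 1. Introduction

Let $Q:\mathbb C\to\mathbb R$ be continuous and *admissible*, meaning that $Q(z)-2\log|z|\to\infty$ as $z\to\infty$. Its equilibrium measure $\mu_Q$ is the unique probability measure minimizing $\int (U^\mu+Q)\,d\mu$, where
$$U^\mu(z)=\int\log\frac1{|z-w|}\,d\mu(w).$$
We write $D=\{u\in\mathbb C:|u|>1\}$, and $dA$ for area measure. Powers of $1-\alpha/u$ are principal values.

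Fix $0<d<2n$, $T>0$ and $t\in\mathbb C$, and put
$$
p=\frac dn\in(0,2),\qquad m=\frac Tn,\qquad \sigma=\sqrt{\frac{T}{2n-d}}=\sqrt{\frac m{2-p}},
$$
$$
t_{cr}=\frac{\sigma^{2-p}}p=\frac nd\Big(\frac T{2n-d}\Big)^{\frac{2n-d}{2n}}.
$$

**Theorem 1** (Balogh–Merzi [1]). *The equilibrium measure of*
$$Q(z)=\frac dT\big(|z|^{2n/d}-tz-\bar t\bar z\big)$$
*is*
$$d\mu_Q=\frac{n^2}{\pi Td}\,|z|^{2n/d-2}\chi_K\,dA .$$
*Its support $K$ is simply connected, and the exterior conformal map $f:D\to\mathbb C\setminus K$ is*
$$
f(u)=\begin{cases} ru\,(1-\alpha/u)^p, & |t|\le t_{cr},\\[2pt]
r\,(u-1/\bar\alpha)(1-\alpha/u)^{p-1}, & |t|>t_{cr}.\end{cases}
$$
*The parameters are as follows.*

1. *If $|t|<t_{cr}$, then $\alpha=-p\,\bar t\,r^{1-2/p}$, and $r$ is the largest positive root of*
$$r^{4/p-2}-m\,r^{2/p-2}+(1-p)p^2|t|^2=0. \tag{1}$$
*For $d\ge n$ this is the only positive root. For $d<n$ and $t\ne0$ there are exactly two, $0<r_-<r_+<m^{p/2}$. They satisfy $r_-\to0$ and $r_+\to m^{p/2}$ as $t\to0$.*

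2. *If $|t|=t_{cr}$, then $r=\sigma^p$ and $\alpha=-\bar t/|t|$.*

3. *If $|t|>t_{cr}$, then*
$$r=\sigma\,(p|t|)^{\frac{p-1}{2-p}},\qquad \alpha=-\frac{\bar t}{|t|}\,\sigma\,(p|t|)^{-\frac1{2-p}}.$$

The arXiv version of [1] also states that $r_-=r_+$ at $|t|=t_{cr}$. This side assertion about the unused root is false (Remark 1 below), and it has no effect on the measure. All the other assertions of that theorem are included above.

### Earlier work

Etingof and Ma [4] found the form of $f$ for small $|t|$. Balogh and Merzi found $t_{cr}$ and the post-critical map, and proved the theorem. Their proof, the simplest I know of, has these parts:

- It derives the form of $f$ from a singularity correspondence and the Fejér–Riesz lemma, with a further ansatz in the post-critical case.
- It computes the mass by contour integration in each of the two regimes, and analyses the parameter equations.
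- It proves univalence by a starlikeness criterion in one regime, and by excluding self-intersections of the boundary in the other.
- It proves the variational inequality by excluding critical points of $Q+2U^\mu$, again with a separate calculation in each regime.

Graven and Makarov [5] have since developed a general theory of quadrature domains for the weights $|z|^{2(a-1)}$, which explains the form of such maps. In recent solutions of related, non-convex equilibrium problems [2, 3], univalence and the variational conditions are still checked separately.

### What is new

The new ingredient is Proposition 2. For a convex potential, the boundary identity that a conformal map ansatz is designed to satisfy already implies **both univalence and the variational inequality**. It also implies that $Q+2U^{\mu_Q}$ is nondecreasing along every curve $\rho\mapsto f(\rho e^{i\theta})$.

One auxiliary function, (5) below, thus replaces the two univalence proofs and the two critical point arguments of [1]. The mass is read off from a Laurent coefficient. The critical case needs no limit in $t$, and $d=n$ need not be excluded.

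The formulas for $f$ come from [1, 4], but no result of those papers is used. Pairing a holomorphic map with a dual map, so that convexity gives a function of nonnegative real part, is an idea from Lempert's theory of stationary discs [6]; see also [7]. Step 3 below is the usual Schwarz function computation.

### Standard facts used

Besides elementary complex analysis, including the Cauchy–Pompeiu formula, we use two facts. Here $\partial=\frac12(\partial_x-i\partial_y)$.

**(A)** Let $Q$ be admissible, and let $\mu$ be a compactly supported probability measure of finite energy. If $Q+2U^\mu$ equals a constant $F$ on $\operatorname{supp}\mu$ and is at least $F$ on $\mathbb C$, then $\mu=\mu_Q$ [8, Theorem I.3.3].

**(B)** If $\mu$ has a compactly supported density in $L^q$ for some $q>2$, then $\mathcal C(z)=\int\frac{d\mu(w)}{z-w}$ is continuous, $U^\mu$ is $C^1$, and $2\partial U^\mu=-\mathcal C$. This holds because $1/z$ is locally in the dual space $L^{q/(q-1)}$.

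## 2. A criterion for convex potentials

In this section $Q\in C^1(\mathbb C)$ is admissible and **convex**, and $G=\partial Q$ is a homeomorphism of $\mathbb C$. We also assume that $Q$ is $C^2$ with $\Delta Q>0$ away from $0$, and that $\Delta Q\in L^q_{\rm loc}(\mathbb C)$ for some $q>2$.

The gradient of a convex function is monotone. In complex notation this reads
$$\operatorname{Re}\big[(z-w)(G(z)-G(w))\big]\ge0\qquad(z,w\in\mathbb C). \tag{2}$$

**Proposition 2.** *Let $f,g$ be holomorphic in $D$ and continuous on $\overline D$. Suppose that*
$$g(u)=G(f(u))\qquad\text{for }|u|=1, \tag{3}$$
*and that, for some $r>0$,*
$$f(u)=ru+O(1),\qquad g(u)=\frac1{ru}+O(u^{-2})\qquad(u\to\infty). \tag{4}$$
*Suppose also that the curves $\Gamma_\rho:\theta\mapsto f(\rho e^{i\theta})$, $0\le\theta\le2\pi$, have bounded length as $\rho\downarrow1$.*

*Then $f$ is univalent in $D$. The set $K=\mathbb C\setminus f(D)$ is simply connected, it is the support of $\mu_Q$, and $d\mu_Q=\frac1{4\pi}\Delta Q\,\chi_K\,dA$.*

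**Proof.** *Step 1: the minimum principle.* Fix $v\in D$ and set
$$
k(u)=\frac{f(u)-f(v)}{u-v}\cdot\frac{g(u)-G(f(v))}{1/u-\bar v}. \tag{5}
$$
Both factors are holomorphic in $D\cup\{\infty\}$ and continuous up to the unit circle, and neither vanishes identically.

On the circle, the product of the denominators is $|u-v|^2$. So $\operatorname{Re}k\ge0$ there, by (2) and (3). By the minimum principle, $\operatorname{Re}k\ge0$ in $D$. Since $k\not\equiv0$, the open mapping theorem shows that $k$ has no zero in $D$.

As $v$ was arbitrary, we obtain three conclusions.

**(a)** The first factor never vanishes, so $f$ is univalent.

**(b)** The second factor never vanishes, so $g(D)$ and $G(f(D))$ are disjoint.

**(c)** Taking $u=v$ gives
$$\operatorname{Re}\big[vf'(v)\big(G(f(v))-g(v)\big)\big]=(|v|^2-1)\operatorname{Re}k(v)\ge0.$$

*Step 2: the set $K$.* By (a) and (4), $K$ is compact and its boundary is $\Gamma=f(\{|u|=1\})$. By (b), the open set $G^{-1}(g(D))$ lies in $K$. By (3), its closure contains $\Gamma$. Hence $K$ is the closure of its interior, and so $K$ is the support of the positive measure
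$$d\mu=\tfrac1{4\pi}\Delta Q\,\chi_K\,dA.$$

The map that fixes $K$ and sends $f(u)$ to $f(u/|u|)$ is a retraction of $\mathbb C$ onto $K$. It is continuous at $\Gamma$ because $f$ is uniformly continuous on $1\le|u|\le2$. So $K$ is contractible, and in particular simply connected.

*Step 3: the Cauchy transform of $\mu$.* Put $S=g\circ f^{-1}$ on $\mathbb C\setminus K$. By (4), $S(z)=1/z+O(z^{-2})$ at infinity. For $\rho>1$, let $K_\rho$ be the compact region bounded by the analytic Jordan curve $\Gamma_\rho$. These regions decrease to $K$ as $\rho\downarrow1$.

Fix $z\notin\Gamma\cup\{0\}$ and take $\rho$ close to $1$. Apply the Cauchy–Pompeiu formula to $G$ inside $\Gamma_\rho$, where $\bar\partial G=\Delta Q/4$. (At the origin, excise a small disc and let it shrink; $G$ is continuous and $\Delta Q$ is integrable there.) Subtract Cauchy's formula for $S$ outside $\Gamma_\rho$. This gives
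$$
\frac1{4\pi}\int_{K_\rho}\frac{\Delta Q(w)}{z-w}\,dA(w)+\frac1{2\pi i}\oint_{\Gamma_\rho}\frac{G(w)-S(w)}{w-z}\,dw=
\begin{cases}G(z),&z\in K,\\ S(z),&z\notin K.\end{cases}
$$
Let $\rho\downarrow1$. By (3), $\max_{\Gamma_\rho}|G-S|\to0$. Since the lengths are bounded, the contour integral tends to $0$. Therefore
$$\mathcal C=G\ \text{ on }K,\qquad \mathcal C=S\ \text{ on }\mathbb C\setminus K, \tag{6}$$
where the points of $\Gamma\cup\{0\}$ are covered by continuity and Step 2. In particular, $\mu(\mathbb C)=\lim_{z\to\infty}zS(z)=1$.

*Step 4: the variational conditions.* By (B), $\mu$ has finite energy, and $E=Q+2U^\mu$ is $C^1$ with $\partial E=G-\mathcal C$. By (6), the gradient of $E$ vanishes on $K$.

The curve $\Gamma\subset K$ is rectifiable, being a uniform limit of curves of bounded length. Every point of $K$ is joined to $\Gamma$ by a segment in $K$. Hence $E$ equals a constant $F$ on $K$.

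For $v=\rho e^{i\theta}\in D$, (6) and (c) give
$$
\frac{d}{d\rho}E\big(f(\rho e^{i\theta})\big)=\frac2\rho\operatorname{Re}\big[vf'(v)\big(G(f(v))-g(v)\big)\big]\ge0 .
$$
Since $E(f(e^{i\theta}))=F$, it follows that $E\ge F$ on $f(D)=\mathbb C\setminus K$. By (A), $\mu=\mu_Q$. ∎

## 3. Proof of Theorem 1

**The potential.** Since $2/p>1$, the function $Q=\frac pm\big(|z|^{2/p}-2\operatorname{Re}(tz)\big)$ is admissible, convex and $C^1$. We have
$$
G(z)=\frac1m\Big(\frac{|z|^{2/p}}z-pt\Big),\qquad
\frac{\Delta Q}{4\pi}=\frac{|z|^{2/p-2}}{\pi mp}=\frac{n^2}{\pi Td}|z|^{2n/d-2},
$$
where $|z|^{2/p}/z$ is read as $0$ at $z=0$. The map $z\mapsto|z|^{2/p}/z$ sends $\rho e^{i\theta}$ to $\rho^{2/p-1}e^{-i\theta}$, so $G$ is a homeomorphism. Since $2/p-2>-1$, we have $\Delta Q\in L^q_{\rm loc}$ for some $q>2$. Thus $Q$ satisfies the assumptions of Section 2.

**The pair $f,g$.** Both maps in the theorem have the form
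$$f(u)=r(u-b)(1-\alpha/u)^{p-1},\qquad r>0.$$
We allow either $b=\alpha$ with $|\alpha|\le1$, or $b=1/\bar\alpha$ with $0<|\alpha|<1$. On the unit circle, $|u-b|=\kappa|1-\alpha/u|$, where $\kappa=1$ in the first case and $\kappa=1/|\alpha|$ in the second. Define
$$
s=r(\kappa r)^{2/p-2},\qquad h(u)=s\,(1/u-\bar b)(1-\alpha/u)^{1-p},\qquad g=\frac{h-pt}m .
$$
For $|u|=1$,
$$fh=rs\,|u-b|^2=(\kappa r)^{2/p}|1-\alpha/u|^2=|f|^{2/p}.$$
This is (3) wherever $f\neq0$.

If $|\alpha|<1$, then $f$ and $h$ are holomorphic in a neighbourhood of $\overline D$, and $f\ne0$ on the circle. So (3) and the length condition hold.

If $|\alpha|=1$, then $f=ru(1-\alpha/u)^p$ and $h=-s\bar\alpha(1-\alpha/u)^{2-p}$. Both are continuous on $\overline D$ and vanish only at $u=\alpha$, so (3) holds at that point too. The length condition holds because $f'(u)=O(|u-\alpha|^{p-1})$ near $\alpha$, and $p>0$.

Finally, at infinity,
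$$h(u)=-s\bar b+\frac{s\big(1+(1-p)\alpha\bar b\big)}u+O(u^{-2}).$$
Hence (4) is equivalent to
$$pt=-s\bar b,\qquad m=rs\big(1+(1-p)\alpha\bar b\big). \tag{7}$$

By Proposition 2, it remains only to check that the stated parameters satisfy (7) and the restriction on $|\alpha|$, and to count the roots of (1). For $t=0$, take $b=\alpha=0$ and $r=m^{p/2}$. For $t\ne0$, define $R>0$ by
$$R^{2/p-1}=p|t|.$$
Then $R$ increases with $|t|$, and $R=\sigma^p$ exactly when $|t|=t_{cr}$.

**The case $|t|>t_{cr}$.** Here $\bar b=1/\alpha$. The stated parameters satisfy $|\alpha|=\sigma R^{-1/p}<1$ and $\kappa r=R$. Therefore
$$s=|\alpha|R^{2/p-1}=p|t||\alpha|,\qquad rs=|\alpha|^2R^{2/p}=\sigma^2.$$
So $-s/\alpha=pt$ and $(2-p)rs=m$, which is (7).

**The case $0<|t|\le t_{cr}$.** Here $b=\alpha$ and $s=r^{2/p-1}$. The first equation in (7) says that $\alpha=-p\bar t\,r^{1-2/p}$. Thus $|\alpha|=(R/r)^{2/p-1}$, and $|\alpha|\le1$ means $r\ge R$. The second equation becomes
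$$M(r):=r^{2/p}+(1-p)p^2|t|^2r^{2-2/p}=m,$$
which is (1) after multiplication by $r^{2/p-2}$. We have
$$rM'(r)=\frac2p\,r^{2/p}\big(1-(1-p)^2|\alpha|^2\big). \tag{8}$$
So on $[R,\infty)$ the function $M$ increases strictly to $\infty$, starting from
$$M(R)=(2-p)R^{2/p}\le(2-p)\sigma^2=m.$$
Hence (1) has exactly one root $r\ge R$. It is the largest root, and it solves (7) with $|\alpha|\le1$. If $|t|=t_{cr}$, then $M(R)=m$, so $r=R=\sigma^p$ and $\alpha=-\bar t/|t|$.

**The other roots of (1).** Let $0<|t|<t_{cr}$. For $p=1$ we have $M(r)=r^2$, and the root is unique. For $p\ne1$, (8) shows that $M$ first strictly decreases and then strictly increases on $(0,\infty)$.

If $p>1$, then $M(0+)=0<m$, so the root is again unique.

If $p<1$, then $M(0+)=\infty$ and $M(R)<m$, so there are exactly two roots, $r_-<R<r_+$. Since $|\alpha|<1$ at $r=r_+$, we have
$$r_+^{2/p}<m=r_+^{2/p}\big(1+(1-p)|\alpha|^2\big)<2r_+^{2/p}.$$
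Thus $r_+<m^{p/2}$, and $r_+$ is bounded away from $0$. As $t\to0$ we have $R\to0$. Hence $r_-\to0$ and $\alpha\to0$, and so $r_+\to m^{p/2}$. ∎

## 4. Remarks

**Remark 1 (the roots do not merge at $t_{cr}$).** Let $p<1$ and $|t|=t_{cr}$. Then $M(R)=m$, and $M'(R)>0$ by (8). Since $M(0+)=\infty$, there is still a second root $r_-<R=r_+$.

For example, $n=2$, $d=1$, $T=3$ give $t_{cr}=2$. At this value (1) becomes
$$r^6-\tfrac32r^2+\tfrac12=(r^2-1)\big(r^4+r^2-\tfrac12\big)=0,$$
so $r_+=1$ and $r_-^2=(\sqrt3-1)/2$.

**Remark 2 (the symmetric potentials).** For positive integers $n,d$, the result transfers, as in [1], to
$$V(z)=\tfrac1dQ(z^d)=\tfrac1T\big(|z|^{2n}-tz^d-\bar t\bar z^d\big).$$
Put $L=\{z:z^d\in K\}$ and $d\nu=\frac{n^2}{\pi T}|z|^{2n-2}\chi_L\,dA$. The measure $\nu$ is invariant under multiplication by the $d$-th roots of unity $\omega$, and $z\mapsto z^d$ pushes it forward to $\mu_Q$. Since $\prod_\omega(z-\omega w)=z^d-w^d$, we get
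$$V(z)+2U^\nu(z)=\tfrac1dE(z^d).$$
Hence $\nu=\mu_V$ by (A).

If $|t|\le t_{cr}$, the zero-free function $\varphi(u)=r^{1/d}u(1-\alpha/u^d)^{1/n}$ on $D$ satisfies $\varphi(u)^d=f(u^d)$ and $\varphi(\omega u)=\omega\varphi(u)$. It therefore maps $D$ conformally onto $\mathbb C\setminus L$. The retraction argument of Step 2 shows that $L$ is simply connected.

If $|t|>t_{cr}$, then $0=f(1/\bar\alpha)$ lies outside $\Gamma_\rho$ for $1<\rho<1/|\alpha|$. The $d$ branches of $z^{1/d}$ inside $\Gamma_\rho$ then map $K$ homeomorphically onto $d$ disjoint simply connected sets, which are the components of $L$.
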